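# The Osgood criterion for rough differential equations in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Yang proved that a differential equation in a Banach space, driven by a weakly geometric $p$-rough path, is well posed when the vector field is $\mathrm{Lip}(\gamma)$ with $\gamma>p$. We replace this hypothesis by an integral condition on the modulus of continuity of the field and the variation gauge of the driver. The condition holds at $\gamma=p$ and for some strictly larger classes. For every $p>1$ it is also necessary: when it fails, uniqueness fails in finite dimensions and local existence fails in Hilbert space. Lipschitz dependence on the initial value is characterised by a Dini condition, and fails at $\gamma=p$.

## 1. Introduction

### 1.1 Known results

Consider
$$dy=f(y)\,dX,\qquad y_0=\xi. \tag{1}$$

*Banach spaces.* Lyons [Ly] proved well-posedness for geometric $p$-rough paths and $f\in \mathrm{Lip}(\gamma)$, $\gamma>p$. Lyons and Yang [LY] and Bailleul [Ba] extended this to weakly geometric drivers; see also [BG]. The main theorem of [LY] gives a unique group-valued solution, with local Euler and log-ODE errors $O(\omega^{([p]+1)/p})$. Brault and Lejay [BL] allow general moduli, but their condition on the remainder still forces a gain of a power.

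*Finite dimensions.* Here existence follows from compactness. For $p<3$, Davie [Da, Theorem 3.6 and Remark 5] proved uniqueness for $f\in\mathrm{Lip}(p)$, even when the driver only has finite $\psi$-variation with $\psi(r)=r^p/\log\log(1/r)$. Friz and Victoir [FV, Chapter 10] extended this to all $p$. Davie also gave examples of non-uniqueness for $1<\gamma<p<3$.

*Ordinary differential equations.* The exact condition on the modulus $\mu$ of the field is Osgood's, $\int_0 dr/\mu(r)=\infty$. In Hilbert space it is also necessary for existence [Sh].

We find the exact condition for rough equations.

### 1.2 Setting

Fix $1\le p\le q<N+1$, where $N=[p]$. Let $\psi:[0,\infty)\to[0,\infty)$ satisfy $\psi(0)=0$ and $\psi(1)=1$, with $\psi(r)/r^p$ nondecreasing and $\psi(r)/r^q$ nonincreasing. The main example is $\psi(r)=r^p$. The inverse $\varphi=\psi^{-1}$ satisfies
$$\lambda^{1/p}\varphi(w)\le\varphi(\lambda w)\le\lambda^{1/q}\varphi(w)\qquad(0<\lambda\le1). \tag{2}$$

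Let $U,V$ be Banach spaces. As in [LY], $T^N(V)=1\oplus V\oplus\dots\oplus V^{\otimes N}$, and $G^N(V)$ is the exponential of the closed Lie algebra generated by $V$. We write $g^k=\pi_kg$ for the component of degree $k$. Tensor powers carry the projective norm. Other admissible norms work equally well, provided the iterated fields defined below extend to the completed tensor powers with the same bounds.

A *$\psi$-rough path* is a path $X:[0,T]\to G^N(V)$ whose increments $X_{st}=X_s^{-1}\otimes X_t$ satisfy
$$|X^k_{st}|\le h(s,t)^k\quad(1\le k\le N),\qquad h(s,t):=\varphi(\omega(s,t)).$$
Here $\omega$ is a control: it is continuous, superadditive and zero on the diagonal. For $\psi(r)=r^p$ these are the weakly geometric $p$-rough paths.

Let $\mu$ be continuous, concave and nondecreasing, with $\mu(0)=0$ and $\mu(1)=1$. The class $C^{m,\mu}$ consists of bounded maps with $m$ bounded Fréchet derivatives and $|D^mf(y)-D^mf(y')|\le C\mu(|y-y'|)$. Throughout, we are in one of two cases.

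* **Case A:** $m=N$. Put $\nu(r)=r$ and $\theta=1$.
* **Case B:** $m=N-1\ge1$, and $\mu(r)\le Cr^\theta$ on $[0,1]$ for some $\theta\in(q-N,1]$. Put $\nu=\mu$.

Case B is there for integer $p$, where $\mathrm{Lip}(p)$ means that $D^{p-1}f$ is Lipschitz. Its Hölder bound is the usual assumption under which the rough integral is defined. In both cases set
$$\sigma=N+\theta-q\in(0,1],\qquad \kappa=1+1/\sigma .$$

For $f\in C^{m,\mu}(U;\mathcal L(V,U))$ define
$$f_1=f,\qquad f_{k+1}(y)(v\otimes a)=D(f_k(\cdot)a)(y)\,f(y)v,\qquad e_g(y)=\sum_{k=1}^Nf_k(y)g^k .$$
Write $e_{st}=e_{X_{st}}$ and, for a path $y$,
$$R_{st}=y_t-y_s-e_{st}(y_s).$$
A *solution* of (1) is a continuous path with $y_0=\xi$ such that $\sum_i|R_{t_it_{i+1}}|\to0$ as the mesh of the partition tends to zero. The *Euler scheme* on a partition is defined by $R_{t_it_{i+1}}=0$.

The group-valued solutions of [LY] are defined as follows. For $\eta\in U$ and $l\in T^N(U)$ put
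$$F^\eta(l)v=l\otimes f(\eta+\pi_1l)v,\qquad A^\eta_g=1+\sum_{k=1}^NF_k^\eta(1)g^k .$$
A *full solution* is a continuous path $Y$ in $T^N(U)$ such that $\sum_i|Y_{t_it_{i+1}}-A_{t_it_{i+1}}|\to0$, where $A_{st}=A^{\pi_1Y_s}_{X_{st}}$. The *log-ODE step* $B_{st}$ is the value at time $1$ of the solution of
$$\dot l=\sum_{k=1}^NF_k^{\pi_1Y_s}(l)\,\pi_k\log X_{st},\qquad l(0)=1. \tag{3}$$

### 1.3 Results

For $0<r\le1$ define
$$L(r)=\frac{r^m\mu(r)}{\psi(r)},\qquad \Lambda(r)=1+\int_r^1L(u)\,\frac{du}{u},$$
and put $\Lambda(r)=1$ for $r>1$. The criterion is
$$\boxed{\ \int_0^1\frac{dr}{r\,\Lambda(r)}=\infty .\ } \tag{O}$$
By a change of variables, (O) is unaffected if $\Lambda(r)$ is replaced by $\Lambda(r^a)$ with $a>0$.

**Theorem 1 (sufficiency).** *Assume (O). Let $U,V$ be any Banach spaces, $X$ a $\psi$-rough path, and $f\in C^{m,\mu}$.*

*(a) For each $\xi\in U$, equation (1) has exactly one solution $y$. The Euler schemes converge to it.*

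*(b) For each initial value in $G^N(U)$ there is exactly one full solution $Y$. The ODE (3) is well posed, and $Y$ and $B$ take values in $G^N(U)$. If $\omega(s,t)\le1$, then*
$$|Y^k_{st}|\le Ch(s,t)^k,\qquad |Y_{st}-A_{st}|+|Y_{st}-B_{st}|\le Ch(s,t)^{N+\theta}.$$

*(c) Let $y'$ be the solution for data $(\xi',f',X')$ satisfying the same bounds, with the same control. Suppose $\|e_{st}-e'_{st}\|_\infty\le\delta\le1$ whenever $\omega(s,t)\le 1$. Put*
$$\varepsilon=|\xi-\xi'|+(1+\omega(0,T))\,\delta^{\sigma/(N+\theta)},\qquad \Delta=\min(1,\|y-y'\|_\infty).$$
*Then*
$$\int_{C\varepsilon}^{\Delta/4}\frac{dr}{r\Lambda(r^\kappa)}\le C\omega(0,T). \tag{4}$$

*The constants depend only on the parameters $p,q,m,\mu,\theta$ and on a bound for the $C^{m,\mu}$ norms. They do not depend on $U$, $V$ or $X$.*

If $\Lambda$ is bounded (a Dini condition), (4) gives $\Delta\le Ce^{C\omega(0,T)}\varepsilon$, so $\xi\mapsto y$ is Lipschitz.

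**Theorem 2 (necessity).** *Let $p>1$.*

*(a) Suppose (O) fails. Then there is a finite-dimensional $\psi$-rough path $X$, which on every $[\epsilon,T]$ with $\epsilon>0$ is the canonical lift of a Lipschitz path, such that:*

* *for some finite-dimensional $U$, some $f\in C^{m,\mu}$ and some $\xi$, equation (1) has a continuum of solutions;*
* *for $U=\ell^2$, some $f\in C^{m,\mu}$ and some $\xi$, equation (1) has no solution on any interval $[0,t]$, $t>0$.*

*(b) Suppose (O) holds and $\Lambda$ is unbounded. Then there are a $\psi$-rough path and a field $f\in C^{m,\mu}$, with $U$ and $V$ finite-dimensional, for which $\xi\mapsto y\in C([0,T];U)$ is not locally Lipschitz.*

Thus, for $p>1$, condition (O) is equivalent to well-posedness in all Banach spaces, to uniqueness in finite dimensions, and to local existence in Hilbert space. The following special cases have $p>1$ and $m=\lceil p\rceil-1$.

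1. **The endpoint.** For $\psi(r)=r^p$ and $f\in\mathrm{Lip}(p)$ we have $\Lambda(r)=1+\log(1/r)$ and $\theta=1$. So the theorem of [LY] holds at $\gamma=p$, with the same local error $C\omega^{([p]+1)/p}$. Estimate (4) becomes $\Delta\le C\varepsilon^{\exp(-C\omega(0,T))}$. Lipschitz dependence is false in general.

2. **Beyond the endpoint.** Let $\psi(r)\asymp r^p(\log\log\frac1r)^{-a}$ and $\mu(r)\asymp r^{p-m}(\log\log\frac1r)^{b}$ near $0$, with $a,b\ge0$. Well-posedness holds **if and only if $a+b\le1$**. The theorem of Davie and Friz–Victoir is the finite-dimensional case $a=1$, $b=0$. Its exponent cannot be raised, although a further factor $\log\log\log\frac1r$ is allowed.

3. **Integer $p\ge2$.** For $\psi(r)=r^p$, (O) reads $\int_0dr/(\mu(r)\log\frac1r)=\infty$. In contrast with $p=1$, a log-Lipschitz $D^{p-1}f$ is not enough.

The proof of Theorem 1 develops Davie's dyadic exit-time argument into a quantitative comparison of approximate solutions, which removes the need for compactness. The main new construction is in the proof of Theorem 2. There all spatial scales larger than $|y|$ act at once and make $y$ grow at the exponential rate $\Lambda(|y|)$.

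## 2. Euler estimates

Sections 2 and 3.1 do not use (O).

The maps $D^if_k$ with $i+k\le N$ are bounded and have modulus $C\nu$. They are Lipschitz if $i+k<N$. In Case A they belong to $C^{1,\mu}$.

Let $\Phi=f_k(\cdot)a$ and $v=v_1\otimes\dots\otimes v_j$, with $j+k\le N$. By the product rule,
$$f_{j+k}(v\otimes a)=\sum_{i=1}^j\frac1{i!}\sum_{(I_1,\dots,I_i)}D^i\Phi\big(f_{|I_1|}v_{I_1},\dots,f_{|I_i|}v_{I_i}\big).$$
The inner sum is over ordered partitions of $\{1,\dots,j\}$ into nonempty sets, and $v_I$ is the corresponding subword. For the coproduct $v\mapsto\sum_I v_I\otimes v_{I^c}$, Lie elements are primitive and their exponentials are group-like [Re]. Hence, for a Lie element $\ell$ and for $g\in G^N(V)$,
$$f_{j+k}(\ell^j\otimes a)=D\Phi\,(f_j\ell^j), \tag{5}$$
$$f_{j+k}(g^j\otimes a)=\sum_{i=1}^j\frac1{i!}\sum_{\substack{j_1+\dots+j_i=j\\ j_1,\dots,j_i\ge1}}D^i\Phi\big(f_{j_1}g^{j_1},\dots,f_{j_i}g^{j_i}\big). \tag{6}$$
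These hold first for algebraic tensors, and then by continuity.

Put
$$\beta(h,z)=h^N\mu(h)\,z\ \text{ in Case A},\qquad \beta(h,z)=h^N\mu(z)\ \text{ in Case B}.$$
For $h,z\le1$ we have $z\le\nu(z)$ and
$$h^{N+1}\nu(z)\le h^N\nu(h)\nu(z)\le\beta(h,z),\qquad h^{N-1}\nu(h)\le h. \tag{7}$$

**Lemma 3.** *Let $g,\tilde g\in G^N(V)$ satisfy $|g^k|,|\tilde g^k|\le h^k$, where $h\le1$. For points $y,\hat y\in U$ put*
$$\Psi(y,\hat y)=e_g(y)+e_{\tilde g}(\hat y)-e_{g\otimes\tilde g}(y),\qquad r=\hat y-y-e_g(y).$$

*(a) $|e_g(y)|\le Ch$ and $|e_g(y)-e_g(y')|\le C\big(h|y-y'|+h^N\nu(|y-y'|)\big)$.*

*(b) $|\Psi(y,\hat y)|\le C(h|r|+h^{N+\theta})$.*

*(c) If $|y-y'|,|\hat y-\hat y'|\le z\le1$ and $|r|,|r'|\le Kh^N$, then*
$$|\Psi(y,\hat y)-\Psi(y',\hat y')|\le C_K\big(h|r-r'|+\beta(h,z)\big).$$

*Proof.* Part (a) is immediate. With $\Phi_k=f_k(\cdot)\tilde g^k$,
$$\Psi(y,\hat y)=\sum_{k=1}^N\Big[\Phi_k(\hat y)-\sum_{j=0}^{N-k}f_{j+k}(y)(g^j\otimes\tilde g^k)\Big].$$
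Fix $k$, and put $n=N-k$ and $b=\hat y-y=r+\sum_jf_j(y)g^j$. Expand $\Phi_k(y+b)$ to order $n$ and cancel terms using (6). The $k$-th bracket is then a finite linear combination of terms of two types.

* **(I)** $D^i\Phi_k(y)(b_1,\dots,b_i)$ with $1\le i\le n$. Each argument is $r$ or some $f_j(y)g^j$. Either one argument is $r$, or the indices $j$ sum to more than $n$.
* **(II)** The Taylor remainder. Up to a constant, it is an average over $u\in[0,1]$ of $[D^n\Phi_k(y+ub)-D^n\Phi_k(y)]\,b^{\otimes n}$. If $n=0$, then $u=1$.

If $r=0$, these terms are $O(h^{N+1})$ and $O(h^N\nu(h))$ respectively. For general $r$, part (b) follows from (a) and
$$h^N\nu(|r|)\le h^N\nu(h)(1+|r|/h)\le h^N\nu(h)+h|r|.$$

For (c), change one factor at a time. In a term of type (I), changing $r$ costs $Ch|r-r'|$. Changing any other factor costs $Ch^{N+1}\nu(z)\le C\beta$.

In the term of type (II), we have $|b|,|b'|\le Ch$ and $|b-b'|\le|r-r'|+Ch\nu(z)$. By (7), changing $b^{\otimes n}$ costs
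$$Ch^{N-1}\nu(h)|b-b'|\le C(h|r-r'|+\beta).$$
It remains to change the square bracket, which is multiplied by $O(h^n)$. In Case B, both evaluation points move by at most $z$, so the bracket changes by at most $Ch^k\mu(z)$. In Case A, the derivative of $y\mapsto D^n\Phi_k(y+ub)-D^n\Phi_k(y)$ is bounded by $Ch^k\mu(h)$. So the bracket changes by at most $Ch^k(\mu(h)z+|b-b'|)$. Both bounds give (c). ∎

The next lemma is a form of Davie's discrete sewing argument.

**Lemma 4.** *Let $D$ be a finite set of times, and let $\zeta\ge0$ be nondecreasing. Suppose $\Gamma_{ss}=0$ and*
$$|\Gamma_{st}-\Gamma_{su}-\Gamma_{ut}|\le Kh(s,t)|\Gamma_{su}|+\zeta(h(s,t))\qquad(s\le u\le t\text{ in }D).$$
*Let $\epsilon(s,t)$ be the sum of $|\Gamma|$ over consecutive pairs of $D\cap[s,t]$. If $\omega(s,t)\le w\le1$, then*
$$|\Gamma_{st}|\le C_K\Big(\epsilon(s,t)+\sum_{k\ge0}2^k\zeta(h_k)\Big),\qquad h_k=\varphi(2^{-k}w).$$

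*Proof.* Put $\Pi_k=\prod_{j\ge k}(1+Kh_j)$, which is bounded by (2), and $S_k=2\sum_{j\ge k}2^{j-k}\zeta(h_j)$. We claim that
$$\omega(s,t)\le2^{-k}w\quad\Longrightarrow\quad|\Gamma_{st}|\le \Pi_k(\epsilon(s,t)+S_k).$$
Use induction on the number of points of $D\cap[s,t]$, for all $k$ at once. The claim is trivial for at most two points.

Otherwise, let $u$ be the last point of $D\cap[s,t)$ with $\omega(s,u)\le2^{-k-1}w$, and let $u'$ be its successor. Then $\omega(u',t)\le2^{-k-1}w$. Applying the hypothesis twice gives
$$|\Gamma_{st}|\le(1+Kh_k)(|\Gamma_{su}|+|\Gamma_{uu'}|+|\Gamma_{u't}|)+2\zeta(h_k).$$
Since $S_k=2\zeta(h_k)+2S_{k+1}$, the claim follows. ∎

For any path, $R_{st}-R_{su}-R_{ut}=\Psi(y_s,y_u)$, with $g=X_{su}$, $\tilde g=X_{ut}$ and $r=R_{su}$. Apply Lemmas 3(b) and 4, using $h_k\le 2^{-k/q}h_0$ and $N+\theta>q$. We find that **every Euler scheme and every solution satisfies**
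$$|R_{st}|\le Ch(s,t)^{N+\theta}\qquad\text{when }\omega(s,t)\le1. \tag{8}$$
For a solution, one lets the mesh of $D$ tend to zero.

Since $h^q\le\psi(h)$ for $h\le1$, a partition with $h_D:=\max_ih(t_i,t_{i+1})\le1$ satisfies
$$\sum_ih(t_i,t_{i+1})^{N+\theta}\le\omega(0,T)\,h_D^\sigma. \tag{9}$$
In particular, a continuous path satisfying (8) is a solution.

## 3. Proof of Theorem 1

### 3.1 Comparison of approximate solutions

**Proposition 5.** *Let $D=\{0=t_0<t_1<\cdots\}\subset[0,T]$ be finite. Let $y,y':D\to U$ have remainders $R,R'$, both taken with respect to $(f,X)$. Suppose $|R_{st}|,|R'_{st}|\le Kh(s,t)^N$ when $\omega(s,t)\le1$, and*
$$|y_0-y'_0|+h_D+\sum_i\big(|R_{t_it_{i+1}}|+|R'_{t_it_{i+1}}|\big)\le\varepsilon .$$
*Then $\Delta_D=\min(1,\max_D|y-y'|)$ satisfies*
$$\int_{C\varepsilon}^{\Delta_D/2}\frac{dr}{r\Lambda(r^\kappa)}\le C\omega(0,T),\qquad C=C_K .$$

*Proof.* We may assume $\varepsilon\le1$. Put $Z=y-y'$ and $\Gamma=R-R'$. Suppose that $|Z|\le z\le1$ on $D\cap[s,t]$, and that $w=\omega(s,t)\le1$. We first show that
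$$|Z_t-Z_s|\le C\big(\varepsilon+\varphi(w)z+wz\Lambda(z^\kappa)\big). \tag{10}$$
This is clear if $w=0$, so let $w>0$.

By Lemma 3(b) and (c), Lemma 4 applies to $\Gamma$ on $D\cap[s,t]$ with $\zeta(h)=C\min(h^{N+\theta},\beta(h,z))$. Note that $2^k=w/\psi(h_k)$, and that $h_{k+1}/h_k\in[2^{-1/p},2^{-1/q}]$. The small scales contribute
$$\sum_{h_k\le z^{1/\sigma}}2^kh_k^{N+\theta}\le w\sum_{h_k\le z^{1/\sigma}}h_k^\sigma\le Cwz .$$

In Case A, $\beta(h,z)/\psi(h)=zL(h)$. In Case B, $L(r)$ is the product of the nonincreasing functions $\mu(r)/r$ and $r^N/\psi(r)$, so $\beta(h,z)/\psi(h)\le zL(zh)$. Since $L(r)\asymp L(r')$ when $r\asymp r'$, comparing the sum with an integral gives, in both cases,
$$\sum_{h_k>z^{1/\sigma}}2^k\beta(h_k,z)\le Cwz\Lambda(z^\kappa). \tag{11}$$
Thus $|\Gamma_{st}|\le C(\varepsilon+wz\Lambda(z^\kappa))$.

By Lemma 3(a), $|Z_t-Z_s-\Gamma_{st}|\le C(h_0z+h_0^N\nu(z))$. The last term is at most $h_0z$ in Case A. The same holds in Case B if $h_0\le z^{1/\sigma}$, because then $h_0\le z$ and $N\ge2$. Otherwise it is the term $k=0$ of (11). This proves (10).

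Now let $s_n$ be the first time in $D$ at which $|Z|\ge\frac34 2^{-n}$. In one step of $D$, $Z$ changes by at most $C\varepsilon$. Take $C_1$ large, and suppose $C_1\varepsilon\le z=2^{-n}\le\Delta_D$. Then $|Z|\le z$ up to time $s_n$, and $|Z_{s_{n+1}}|\le z/2$. So $Z$ changes by at least $z/4$ over $[s_{n+1},s_n]$. By (10) and $\Lambda\ge1$,
$$\omega(s_{n+1},s_n)\ge\frac c{\Lambda(2^{-n\kappa})}\ge c\int_{2^{-n-1}}^{2^{-n}}\frac{dr}{r\Lambda(r^\kappa)} .$$
These ranges of integration cover $[C_1\varepsilon,\Delta_D/2]$. Sum over $n$ and use the superadditivity of $\omega$. ∎

### 3.2 Parts (a) and (c)

Under (O), Proposition 5 shows that $\Delta_D\to0$ as $\varepsilon\to0$, uniformly in $D$.

Take nested partitions $D_n$ with mesh tending to zero, and let $y^n$ be the Euler schemes. For $n'\ge n$, compare $y^n$ with $y^{n'}$ on $D_n$. By (8) and (9), we may take $\varepsilon=C(1+\omega(0,T))h_{D_n}^\sigma$. Hence $y^n_t$ is Cauchy for each $t\in\bigcup_n D_n$.

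The limit satisfies (8), so $|y_t-y_s|\le Ch(s,t)$ on small intervals. It extends to a continuous path satisfying (8), which is a solution. The same comparison applies to two solutions, and to a solution and any Euler scheme. This proves (a).

For (c), we may assume $\delta>0$. Put $h_*=\delta^{1/(N+\theta)}$. Starting from $t_0=0$, choose points with $h(t_i,t_{i+1})=h_*$ for as long as possible. On this set $D$, the remainder of $y'$ *with respect to $(f,X)$* is at most
$$Ch(s,t)^{N+\theta}+\delta\le C'h(s,t)^{N+\theta}\qquad(s<t,\ \omega(s,t)\le1).$$
By (9), Proposition 5 applies with a constant multiple of the $\varepsilon$ in (c). Each of $y_t,y'_t$ is within $Ch_*\le C\varepsilon$ of its value at the preceding point of $D$. So either $\Delta\le C\varepsilon$ or $\Delta_D\ge\Delta/2$. This gives (4).

### 3.3 Part (b)

We use Lyons' theorem on almost multiplicative functionals ([Ly]; [LCL, Chapter 4]). Suppose $A_{st}\in T^N(U)$ satisfies
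$$|A^k_{st}|\le K\varpi(s,t)^{k/q},\qquad |A_{su}\otimes A_{ut}-A_{st}|\le K\varpi(s,t)^\lambda,$$
for a control $\varpi\le1$ and some $\lambda>1$. Then the products of $A$ over partitions converge to a multiplicative functional $Y$ with $|Y-A|\le C_{K,q,\lambda}\varpi^\lambda$. It is the only multiplicative functional with $|Y-A|=O(\varpi^\lambda)$.

*Existence.* Let $y$ be the solution from (a), started at the first level of the initial value. Put $A_{st}=A_{X_{st}}^{y_s}$ and $h=h(s,t)\le1$. Since $F_k^\eta(1)$ has degree at most $k$, we have $|A^k_{st}|\le Ch^k$.

Left multiplication by $l$ carries $F^{\eta+\pi_1l}$ to $F^\eta$. So the Euler step for $F^\eta$ from $l$ is $l\otimes A_g^{\eta+\pi_1l}$. On bounded sets, $F^\eta$ has $C^{m,\mu}$ bounds that are uniform in $\eta$. The proof of Lemma 3(b), at the point $1$ and with $r=0$, uses only such bounds. It gives
$$\big|A_{su}\otimes A_{X_{ut}}^{\,y_u-R_{su}}-A_{st}\big|\le Ch^{N+\theta}.$$
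Replacing $y_u-R_{su}$ by $y_u$ costs $C(h|R_{su}|+h^N\nu(|R_{su}|))\le Ch^{N+\theta}$.

On an interval with $0<\omega(s,t)\le1$, use the control $\varpi=h(s,t)^q\omega/\omega(s,t)$. By (2), it satisfies $h(\cdot,\cdot)\le\varpi^{1/q}$ on subintervals. Lyons' theorem gives a multiplicative functional $Y$ with $|Y_{st}-A_{st}|\le Ch(s,t)^{N+\theta}$ and $\pi_1Y_{st}=y_t-y_s$. Concatenation gives a full solution with $|Y^k_{st}|\le Ch(s,t)^k$.

*Uniqueness.* If $\tilde Y$ is another full solution, then $\pi_1\tilde Y=y$ by (a). Hence
$$Y_{0t}-\tilde Y_{0t}=\sum_iY_{0t_i}\otimes(Y_{t_it_{i+1}}-\tilde Y_{t_it_{i+1}})\otimes\tilde Y_{t_{i+1}t}\longrightarrow0 .$$

*The log-ODE.* We argue as in [LY]. The bracket of the fields $l\otimes a(\pi_1l)$ and $l\otimes b(\pi_1l)$ is
$$l\otimes\big([a,b]+Db\,\pi_1a-Da\,\pi_1b\big)(\pi_1l).$$
By (5), equation (3) therefore has the form $\dot l=l\otimes a(\pi_1l)$, where $a$ is bounded, Lie-valued and has modulus $C\nu$.

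In Case B, $\Lambda(r^2)\ge r^{-1}\mu(r)\log\frac1r$. So in both cases (O) implies $\int_0dr/\nu(r)=\infty$. The first level of (3) is well posed by Osgood's theorem in Banach spaces (see [Sh]). The higher levels follow by integration. The solution is a limit of products of exponentials of Lie elements, so it lies in $G^N(U)$.

Let $\ell=\log X_{st}$ and $g_u=\exp((1-u)\ell)$. Omitting the superscript on $F$, put
$$H(u)=l(u)+\sum_{k=1}^{N-1}F_k(l(u))g_u^k+F_N(1)g_u^N .$$
Then $H(0)=A_{st}$ and $H(1)=B_{st}$. By (5),
$$H'(u)=[F_N(l(u))-F_N(1)](\ell\otimes g_u)^N+O(h^{N+1})=O(h^N\nu(h)).$$
Thus $|A_{st}-B_{st}|\le Ch^{N+\theta}$. By Lyons' theorem, the products of $B$ also converge to $Y$. So $Y$ lies in the closed group $G^N(U)$. ∎

## 4. A rough path that resonates at every scale

From now on $p>1$. Fix integers $J$ and $d$ with
$$J\ge q,\qquad J(1-1/p)\ge2,\qquad d>2+9NJ .$$

Let $\mathbb G=G^N(\mathbb R\times\mathbb R^d)$. We use standard facts about its Carnot–Carathéodory norm [FV, Chapter 7]. The norm $\|g\|$ is the least length of a Lipschitz path with signature $g$. The minimum is attained, and $\|g\|\asymp\max_k|g^k|^{1/k}$. The distance $d_c(g,g')=\|g^{-1}g'\|$ is geodesic, and $\pi_1$ is $1$-Lipschitz for it.

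For a large integer $Q\ge4$, put $M=Q^J$, $\tau_k=M^{-k}$ and $r_k=\varphi(\tau_k)$. By (2),
$$\frac{r_{k-1}}M\le r_k\le\frac{r_{k-1}}Q,\qquad \frac{r_k}{\tau_k}\ge Q^2\,\frac{r_{k-1}}{\tau_{k-1}} . \tag{12}$$
A *$k$-interval* is an interval $[i\tau_k,(i+1)\tau_k]\subset[0,1]$ with $i$ an integer.

The path $x$ below is a snowflake embedding, as in [As]. We construct it together with its lift, because at integer $p$ a lift need not exist for a given path.

**Lemma 6.** *If $Q$ is large, there is a path $S:[0,1]\to\mathbb G$, with first level $(W,x)$, such that:*

*(a) $d_c(S_s,S_t)\le C\varphi(|t-s|)$;*

*(b) $|x_t-x_s|\ge c\,\varphi(|t-s|)$;*

*(c) $\int_I\sin(2\pi t/\tau_k)\,dW_t\ge r_k$ for every $k\ge1$ and every $k$-interval $I$.*

*Proof.* Put $\eta=Q^{-1/(3N)}$. Constants in $O(\cdot)$ depend only on $N$ and $d$.

We construct paths $S^k$, with first level $(W^k,x^k)$ and Lipschitz constant at most $Qr_k/\tau_k$. Start from $S^0\equiv1$. Suppose $S^{k-1}$ is given, and write $r=r_k$ and $\tau=\tau_k$. By (12), the speed of $S^{k-1}$ is at most $r/(Q\tau)$.

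Choose successively points $z_i=x^{k-1}_{i\tau}+u_i$ with $|u_i|\le r$. Require $z_i$ to be at distance at least $\eta r$ from the affine span of any three or fewer of the preceding $3M$ points. The excluded part of the ball has relative volume $O(M^3\eta^{d-2})$. By the choice of $d$, this is less than $1$ for large $Q$.

Let $u(t)$ be the piecewise linear path with $u(i\tau)=u_i$. Put
$$v_t=\big(-r\cos(2\pi t/\tau),\,u(t)\big),\qquad \tilde S_t=S^{k-1}_t\exp(v_t).$$
Then $|v|\le2r$, and $v$ has speed at most $9r/\tau$. If $|t-s|\le\tau/Q$, the element
$$\tilde S_s^{-1}\tilde S_t=\exp(-v_s)\,S^{k-1}_{st}\exp(v_t),$$
dilated by $1/r$, is within $O(1/Q)$ of $1$ in the tensor algebra. Hence $d_c(\tilde S_s,\tilde S_t)=O(Q^{-1/N}r)=O(\eta^3r)$.

Let $S^k$ interpolate $\tilde S$ by constant-speed geodesics on the grid of spacing $\tau/Q$. For large $Q$, its speed is at most $Qr/\tau$, and
$$d_c(S^k_t,\tilde S_t)=O(\eta^3r),\qquad d_c(S^k_t,S^{k-1}_t)\le3r .$$
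So $S^k$ converges uniformly to a path $S$, with $d_c(S_t,S^k_t)\le6r_k/Q$. Part (a) follows by choosing $k$ with $\tau_{k+1}<|t-s|\le\tau_k$. Moreover,
$$(W_t,x_t)=(W^{k-1}_t,x^{k-1}_t)+v_t+O(\eta^3r). \tag{13}$$

On a $k$-interval, (13) gives $W_t=\text{const}-r\cos(2\pi t/\tau)+O(\eta^3r)$. Integrating by parts, the integral in (c) equals $\pi r+O(\eta^3r)\ge r$.

For (b), choose $k\ge1$ with $2\tau_k<t-s\le2M\tau_k$. Let $z(\cdot)$ be the polygonal path with $z(i\tau)=z_i$. By (13), $x_t=z(t)+O(\eta^3r)$. We have $z(s)\in[z_j,z_{j+1}]$ and $z(t)=(1-\lambda)z_i+\lambda z_{i+1}$, where $\lambda\in[0,1]$ and $j+2\le i<j+3M$.

The distance from $z(t)$ to the affine span of $z_j,z_{j+1},z_i$ is at least $\lambda\eta r$. Since $|z_{i+1}-z_i|\le3r$, its distance to the line through $z_j,z_{j+1}$ is at least $\eta r-3\lambda r$. Both sets contain $z(s)$, and one of the two bounds is at least $\eta^2r/4$. Thus $|x_t-x_s|\ge\eta^2r/8$ for large $Q$, which gives (b). ∎

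Fix $Q$ and $S$. Put
$$\alpha(r)=r^{m-1}\mu(r),\qquad\alpha_k=\alpha(r_k),\qquad L_k=L(r_k)=\frac{\alpha_kr_k}{\tau_k},\qquad\Lambda_n=\sum_{k=1}^nL_k .$$
The function $\alpha$ is nondecreasing and doubling, and $\alpha/\psi$ is nonincreasing because $m\le p$. Also $\Lambda_n\le2/\tau_n$ and $\Lambda_n\asymp\Lambda(r_n)$. Therefore
$$\text{(O) fails}\iff\sum_n1/\Lambda_n<\infty . \tag{14}$$

**Lemma 7.** *There are constants $C$ and $c_0\in(0,1]$ with the following property. For each $n\ge1$ and each closed interval $I\subset[0,1]$, there is a Lipschitz function $a$, vanishing outside $I$ and at its endpoints, such that*
$$|a(t)-a(s)|\le C\alpha(\varphi(|t-s|)), \tag{15}$$
*and, for all $s_0<\dots<s_l$ in $I$ with gaps at most $c_0\tau_n$,*
$$\sum_{i<l}a(s_i)(W_{s_{i+1}}-W_{s_i})\ge\tfrac16(s_l-s_0)\Lambda_n-C. \tag{16}$$

*Proof.* Call $k\in\{1,\dots,n\}$ *good* if $L_k\ge2^{-|k-j|}L_j$ for all $j\in\{1,\dots,n\}$. Given $j$, any $k$ maximising $2^{-|k-j|}L_k$ is good, by the triangle inequality. It also satisfies $L_j\le2^{-|k-j|}L_k$. Hence
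$$L_*:=\sum_{k\text{ good}}L_k\ge\Lambda_n/3 .$$
For good $k<k'$, (12) gives
$$\alpha_{k'}\le2^{-(k'-k)}\alpha_k,\qquad \alpha_k/\tau_k\le2^{-(k'-k)}\alpha_{k'}/\tau_{k'} . \tag{17}$$

Let $a^{(k)}(t)=\alpha_k\sin(2\pi t/\tau_k)$ on the $k$-intervals contained in $I$, and $a^{(k)}=0$ elsewhere. Put $a=\sum_{k\text{ good}}a^{(k)}$. With $u=|t-s|$, (17) gives
$$|a(t)-a(s)|\le2\pi\sum_{k\text{ good}}\alpha_k\min(1,u/\tau_k)\le C\max_k\alpha_k\min(1,u/\tau_k).$$
The maximum is at most $\alpha(\varphi(u))$, by the monotonicity of $\alpha$ and $\alpha/\psi$. This proves (15).

Let $[s,t]\subset I$. By Lemma 6(c), each complete $k$-interval contributes at least $\alpha_kr_k$ to $\int_s^ta^{(k)}dW$. There are at most two incomplete ones. Each contributes $O(\alpha_kr_k)$, by integration by parts and Lemma 6(a). Summing over good $k$,
$$\int_s^ta\,dW\ge(t-s)L_*-C .$$

Finally, $\mathrm{Lip}(a)\le2\pi L_*/r_n$. On a gap of length $u\le c_0\tau_n$, the integral differs from its Riemann term by at most
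$$C\,\mathrm{Lip}(a)\,u\,\varphi(u)\le Cc_0^{1/q}L_*u .$$
Choose $c_0$ so that $Cc_0^{1/q}\le\frac12$. ∎

## 5. An amplifying equation

Let $I_n$, $n\ge n_0$, be closed intervals with disjoint interiors and $|I_n|\ge\tau_n$. Assume that $I_n$ is adjacent to $I_{n+1}$, and that their union is $[0,T]\setminus\{t_*\}$, where $T\le1$ and $t_*\in\{0,T\}$. Let $H$ be a Hilbert space, and let $P_n$ be operators on $H$ of norm at most $1$.

Let $a_n$ be given by Lemma 7 for $n$ and $I_n$. Divide $I_n$ into equal *steps* $[t,t^+]$, of length between $c_0\tau_n/2$ and $c_0\tau_n$. Let $\mathcal T$ be the set of left endpoints of all steps. Define the compact set
$$E=\{(x_t,0):t\in\mathcal T\cup\{t_*\}\}\subset\mathbb R^d\times H .$$
For $e=(x_t,0)$ with $[t,t^+]\subset I_n$, put $\mathcal A_e=a_n(t)P_n$. At $(x_{t_*},0)$, put $\mathcal A_e=0$.

Each $a_n$ vanishes at the endpoints of $I_n$. So (15) and Lemma 6(b) give
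$$\|\mathcal A_e-\mathcal A_{e'}\|\le C\alpha(|e-e'|). \tag{18}$$
Also, a point of $E$ that comes from a step in $I_n$ is at distance at least $cr_n$ from the rest of $E$.

### 5.1 The vector field

**Lemma 8.** *There are $b\in C^{m,\mu}(\mathbb R^d\times H;H)$ and radii $\rho_n=c'r_n$, with $c'>0$, such that for every step $[t,t^+]\subset I_n$,*
$$b(x,y)=a_n(t)P_ny\qquad\text{if }|x-x_t|\le\rho_n\text{ and }|y|\le\rho_n. \tag{19}$$
*The balls $\{|x-x_t|\le\rho_n\}$ are pairwise disjoint. At every $z=(x,y)$, $b(z)$ is a convex combination of $0$ and of vectors $\mathcal A_ey$ with $|z-e|\le12\,\mathrm{dist}(z,E)$.*

*Proof.* We adapt Whitney's construction [Wh]. Put $\delta(z)=\mathrm{dist}(z,E)$, and note that $|y|\le\delta(z)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $j\in\mathbb Z$, let $E_j$ be a maximal $2^j$-separated subset of $E$. For $e\in E_j$, consider
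$$\chi(2^{-j-2}|z-e|)\prod_{e'\in E_j}\big(1-\chi(2^{-j}|z-e'|)\big).$$

On the support of this function, $2^j\le\delta(z)\le|z-e|\le12\cdot2^j$. If $3\cdot2^j\le\delta(z)\le6\cdot2^j$, one of these functions equals $1$ at $z$. Since $E$ lies in a $d$-dimensional subspace, the supports have bounded overlap, and only boundedly many factors are nonconstant near any point. Normalising gives a smooth partition of unity $(\vartheta_i)$ off $E$, with points $e_i\in E$, such that
$$|D^k\vartheta_i|\le C_k\delta^{-k},\qquad |z-e_i|\le12\delta(z)\ \text{ on }\operatorname{supp}\vartheta_i .$$

Let $p_e(z)=\mathcal A_ey$. Put $b=\sum_i\vartheta_ip_{e_i}$ off $E$, and $b=0$ on $E$. If $e$ is a nearest point of $E$ to $z\notin E$, then (18) and $|y|\le\delta(z)$ give
$$|D^k(b-p_e)(z)|\le C\delta(z)^{m-k}\mu(\delta(z))\qquad(0\le k\le m+1). \tag{20}$$
Using (18) again, for every $e\in E$,
$$|D^k(b-p_e)(z)|\le C|z-e|^{m-k}\mu(|z-e|)\qquad(0\le k\le m). \tag{21}$$
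This remains true at $z\in E$ if $D^kb(z)$ is read as $D^kp_z(z)$. It follows that $b$ is $C^m$, with these derivatives on $E$.

If $|z-z'|\le\delta(z)/2$, then (20) with $k=m+1$ and the concavity of $\mu$ give
$$|D^mb(z)-D^mb(z')|\le C\mu(|z-z'|).$$
Otherwise the same bound follows from (21) with $e$ nearest to $z$, since $D^mp_e$ is constant.

Finally, multiply $b$ by a smooth radial cutoff equal to $1$ on a large ball. If $z$ is within a small multiple of $r_n$ of $(x_t,0)$, every $e_i$ with $\vartheta_i(z)\neq0$ equals $(x_t,0)$. This gives (19) for small $c'$. ∎

### 5.2 The driver

Set $X_t=S_t$ at $t_*$ and at the endpoints of all steps. On a step $[t,t^+]\subset I_n$, let $X$ be the lift of the following path $(\bar W,\bar x)$, run at constant speed. Here $\mathbf u\in\mathbb R^d$ is a fixed unit vector.

1. Traverse a rectangle: move $\bar x$ to $x_t+\frac12\rho_n\mathbf u$, raise $\bar W$ by $\rho_n$, move $\bar x$ back, and lower $\bar W$ back.
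2. Move $\bar W$ to $W_{t^+}$, keeping $\bar x=x_t$.
3. Traverse closed loops with $|\bar x-x_t|\le\rho_n/8$.
4. Move $\bar x$ straight to $x_{t^+}$, keeping $\bar W$ fixed.

The rectangle is needed only for non-existence. The loops are chosen so that the total signature is $S_{tt^+}$. To see that this is possible, let $g$ be the signature required of move 3. It has $\pi_1g=0$ and $\|g\|\le C\rho_n$. So $\exp(k^{-1}\log g)$ is the signature of a closed loop of length at most $Ck^{-1/N}\rho_n$. Repeat this loop $k$ times, for a fixed large $k$.

The total length on a step is at most $C\varphi(t^+-t)$. Since $\varphi(u)/u$ is nonincreasing, Lemma 6(a) gives $d_c(X_s,X_{s'})\le C\varphi(|s'-s|)$ for all $s,s'$. Thus $X$ is a $\psi$-rough path with $\omega(s,s')=C(s'-s)$.

On $U=\mathbb R^d\times H$ define
$$f(x,y)(w,u)=(u,\ b(x,y)w).$$
This field is in $C^{m,\mu}$. The first component of a solution starting at $(x_0,y_0)$ is $\bar x$. On compact intervals avoiding $t_*$, we have $X^k_{st}=O(|t-s|^k)$. There, solutions of (1) are exactly the classical solutions of
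$$dy=b(\bar x,y)\,d\bar W.$$

Let $\bar a=a_n(t)$ on each step $[t,t^+)\subset I_n$. The coordinate $\bar W$ moves only while $|\bar x-x_t|\le\rho_n/2$. By (19),
$$dy=\bar a\,P_ny\,d\bar W\qquad\text{on }I_n,\text{ as long as }|y|\le\rho_n. \tag{22}$$
An incomplete step contributes $O(1)$ to $\int\bar a\,d\bar W$. So (16) gives a constant $C_0$, independent of the choice of intervals, such that
$$\int_{I_n}\bar a\,d\bar W\ge\tfrac16|I_n|\Lambda_n-C_0,\qquad \int_s^{s'}\bar a\,d\bar W\ge-C_0\quad(s\le s'\text{ in }I_n). \tag{23}$$

## 6. Proof of Theorem 2

Put $\Theta=2M^{m+2}$, and fix $K\ge2$ with $e^{K/6-C_0}\ge\Theta$. An interval $I_n$ of length $K/\Lambda_n$ satisfies $|I_n|\ge\tau_n$. By (23), it also satisfies $\exp\int_{I_n}\bar a\,d\bar W\ge\Theta$.

For part (a), use (14) to define
$$T_n=\sum_{j\ge n}K/\Lambda_j,\qquad I_n=[T_{n+1},T_n].$$
Take $n_0$ so large that $T=T_{n_0}\le1$. Here $t_*=0$.

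### 6.1 Non-uniqueness

Take $H=\mathbb R$ and $P_n=1$. For $s>0$ put
$$y_s=\lambda\exp\Big(-\int_s^T\bar a\,d\bar W\Big).$$
On $I_n$ we have $|y_s|\le|\lambda|e^{C_0}\Theta^{-(n-n_0)}$. Since $\rho_{n+1}\ge\rho_n/M$, this is at most $\rho_n$ for all $n$ when $|\lambda|$ is small.

By (22), $(\bar x,y)$ is a solution on every $[\epsilon,T]$. It therefore satisfies (8), with a constant independent of $\epsilon$. Setting $y_0=0$ makes it continuous, and (8) extends to $s=0$. So each small $\lambda$ gives a different solution starting at $(x_0,0)$.

### 6.2 Non-existence

We use the idea behind Yorke's example for ordinary differential equations [Yo]: add a forcing that acts only when the solution is small.

Take $H=\ell^2$ with orthonormal basis $(\mathbf e_j)$. Let $P_n$ be the orthogonal projection onto the closed span of $\{\mathbf e_j:j\ge n\}$. Put $c_1=e^{-C_0}$ and $c_2=c_1/M$. Add to $b$ the field
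$$\tilde b(x,y)=\sum_{n\ge n_0}\rho_n^{m+1}\,\chi\Big(\frac{24|x-x_n^*|}{\rho_n}\Big)\,\chi\Big(\frac{3|y|}{c_2\rho_n}\Big)\,\mathbf e_n,\qquad x_n^*=x_{T_{n+1}}+\tfrac12\rho_n\mathbf u .$$
The summands have disjoint supports and uniformly bounded derivatives of order $m+1$. The series converges in $C^m$. So $D^m\tilde b$ is bounded and Lipschitz, and $\tilde b\in C^{m,\mu}$.

The $n$-th summand acts only while $\bar W$ rises in the first rectangle of $I_n$. Call this the *$n$-th kick*. Note that $\bar a=0$ on the first step of $I_n$.

Suppose that a solution starting at $z_*=(x_0,0)$ exists on some interval. Restrict it to $[0,T_{n_1}]$, with $n_1$ so large that $\rho_{n_1}^{m+1}\le2c_2/3$. Put $u_n=|y_{T_{n+1}}|$, and consider $n\ge n_1$.

*Step 1: each coordinate is zero until its own kick acts.* By the last assertion of Lemma 8, $\langle b(z),\mathbf e_j\rangle=b_j(z)\langle y,\mathbf e_j\rangle$ with $b_j$ bounded. Near $z_*$, only the operators $P_n$ with $n>j$ occur. So the $j$-th coordinate of $b+\tilde b$ vanishes near $z_*$, and hence so does that of every $f_k$.

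By the definition of a solution, $\langle y_t,\mathbf e_j\rangle=0$ for small $t$. By Gronwall's lemma it stays zero until the $j$-th kick acts. In particular, $P_ny=y$ on $I_n$.

*Step 2: the effect of a kick.* During the $n$-th kick, every point of the shell $c_2\rho_n\le|y|\le\rho_n$ is an equilibrium of a Lipschitz ODE. Thus, if $u_n\ge c_2\rho_n$, the solution never enters $\{|y|<c_2\rho_n\}$ during the kick, and the forcing vanishes.

If $u_n<c_2\rho_n$, only the $n$-th coordinate changes, and it increases from zero. It reaches $\rho_n^{m+2}$ unless $|y|$ first exceeds $2c_2\rho_n/3\ge\rho_n^{m+2}$.

So whenever $u_n\le\rho_n$, the norm after the kick is at least $\max(u_n,\rho_n^{m+2})$.

*Step 3: growth.* If $|y|<\rho_n$ throughout $I_n$, then (22) multiplies the norm after the kick by at least $\Theta$. Otherwise, consider the last time in $I_n$ at which $|y|\ge\rho_n$. It is not earlier than the end of the kick, because the shell cannot be crossed during the kick. From that time, (22) and (23) give $|y_{T_n}|\ge c_1\rho_n$. In all cases,
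$$u_{n-1}\ge\min\big(c_1\rho_n,\ \Theta\max(u_n,\rho_n^{m+2})\big).$$
Since $\Theta\rho_{n+1}\ge\rho_n$, iteration gives, for every $l\ge0$,
$$u_{n-1}\ge\min\big(c_1\rho_n,\ \Theta^{l+1}\rho_{n+l}^{m+2}\big)\ge\min\big(c_1\rho_n,\ 2^l\rho_n^{m+2}\big).$$

Letting $l\to\infty$, we obtain $u_n\ge c_1\rho_{n+1}\ge c_2\rho_n$ for every $n\ge n_1$. By Step 2, no kick acts on $[0,T_{n_1}]$. By Step 1, $y\equiv0$ there. This contradicts $u_n>0$.

Since $\mathbb R^d\times\ell^2$ is isometric to $\ell^2$, part (a) is proved.

### 6.3 Failure of Lipschitz dependence

Assume (O) and $\Lambda_n\to\infty$. Choose $n_1<n_2<\cdots$ with $\Lambda_{n_j}\ge2^{j+1}K$, and take $H=\mathbb R$. For $n=n_j$, set $|I_n|=K/\Lambda_n$ and $P_n=1$. For all other $n\ge1$, set $|I_n|=\tau_n$ and $P_n=0$. The total length $T$ is at most $1$. Arrange the intervals from left to right, so that $t_*=T$.

The solution starting at $(x_0,0)$ is $(\bar x,0)$. Fix $j$. For all sufficiently small $\lambda>0$, the solution starting at $(x_0,\lambda)$ obeys (22) up to the end of $I_{n_j}$. At that time its second component is at least $\Theta^j\lambda$. Hence $\|y\|_\infty/\lambda\to\infty$ as $\lambda\downarrow0$. This proves (b). ∎
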